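\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lm}{\underline{\mu}}
\newcommand{\um}{\overline{\mu}}

\begin{document}

\title{\textbf{A Short Proof of a Strong Law of Large Numbers under Sublinear Expectations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{\xi_k\}$ be i.i.d.\ under a sublinear expectation $\E=\sup_{P\in\Theta}E_P$, where $\Theta$ is a weakly compact, possibly non-convex, set of probabilities on a Polish space. A theorem of Song states that each number between the lower and the upper mean is the almost sure limit of the empirical averages under some $P\in\Theta$. We give a short proof. The law of a suitable classical independent sequence is a mixture of the laws of $\{\xi_k\}$ under the members of $\Theta$, and almost every member of the mixture inherits Kolmogorov's strong law. The proof needs no rate of convergence, no martingales and no moment beyond the first. It also applies when the limit is a Borel function of finitely many of the variables.
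\end{abstract}

\textbf{MSC-classification}: 60F15; 60G50; 60G65

\section{Introduction}

Consider i.i.d.\ random variables $\{\xi_k\}_{k\ge1}$ under a sublinear expectation $\E=\sup_{P\in\Theta}E_P$, and write
\[
\bar\xi_n=\frac{\xi_1+\cdots+\xi_n}{n},\qquad \lm=-\E[-\xi_1],\qquad \um=\E[\xi_1].
\]
In Peng's weak law of large numbers (\cite{Peng}), the interval $[\lm,\um]$ takes the place of the classical mean. Chen (\cite{Chen}) showed that, given a moment of order greater than one, the cluster points of $\bar\xi_n$ lie in this interval almost surely under every $P\in\Theta$.

Song (\cite{Song}, Theorem 3.6) proved that every point of the interval is attained as a limit. To each $\mu\in[\lm,\um]$ he associated an explicit sequence $\kappa_n(\mu)\in\{\lm,\um\}$, recalled in (\ref{kappa}) below, and he obtained the following result for variables in $L^{1+\beta}_{\E}(\Omega)$, $\beta>0$. We prove it for the larger space $L^1_{\E}(\Omega)$ (Theorem \ref{main}):

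\medskip
\emph{Let $\Omega$ be Polish, let $\Theta$ be weakly compact, and let $\{\xi_k\}\subset L^1_{\E}(\Omega)$ be i.i.d. To every $\mu\in[\lm,\um]$ there corresponds a probability $P_\mu\in\Theta$ such that $E_{P_\mu}[\xi_n]=\kappa_n(\mu)$ for all $n$ and}
\begin{equation}\label{intro}
\lim_{n\to\infty}\bar\xi_n=\mu,\quad P_\mu\mbox{-a.s.}
\end{equation}

Our proof starts from a product measure $Q$ on $\R^{\N}$ for which (\ref{intro}) is just Kolmogorov's strong law. By Fubini's theorem, $Q$ is dominated by $\E$ (Lemma \ref{dom}). By the Hahn--Banach and Riesz theorems, it is then a mixture of the laws of $\{\xi_k\}$ under the members of $\Theta$ (Lemma \ref{mix}). An event of probability one under a mixture has probability one under almost every component, and this finishes the proof. Section 4 applies the same argument to random limits, and Section 5 gives an example.

The proof in \cite{Song} first selects a probability with the prescribed means and then establishes convergence under it. The second step uses an error estimate for the weak law obtained by Stein's method (\cite{Stein}), the Borel--Cantelli lemma along geometric subsequences, and the bounds on cluster points to fill the gaps between them. The closest later work is that of Zhang (\cite{Zhang}). He proved (\ref{intro}) on general spaces satisfying a compactness condition, assuming only uniform integrability, so the validity of (\ref{intro}) with a first moment is due to him. He deduces it from a general theorem (\cite{Zhang}, Theorem 2.1). That theorem provides a dominated probability under which the recentred variables are martingale differences, a probability in the given family when the centrings are continuous, and a uniform rate of convergence in capacity. See also \cite{GL} for laws of large numbers based on conditional expectations.

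The ingredients of our proof are known. Auxiliary probabilities dominated by $\E$ occur in \cite{Zhang} and in Section 4 of \cite{Song}, and Lemma \ref{dom} is the easy half of the description of independence by kernels (see \cite{HLL}). Lemma \ref{mix} is an instance of the classical representation of points in the closed convex hull of a compact set as barycentres (\cite{Phelps}, Proposition 1.2). Our contribution is the observation that this representation carries the strong law back to $\Theta$, so that no probability of a deviation has to be estimated. All three lemmas below are proved in full. Apart from basic measure theory, the proof of Theorem \ref{main} uses only the Hahn--Banach theorem, the Riesz representation theorem and Kolmogorov's classical law: the averages of i.i.d.\ integrable variables on a probability space converge almost surely to their mean.

\section{Basic notions and notation}

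Throughout, $\Omega$ is a Polish space and $\Theta$ is a nonempty weakly compact set of Borel probabilities on $\Omega$. Thus $\Theta$ is a compact metrizable space. It need not be convex. We put $\E[X]=\sup_{P\in\Theta}E_P[X]$.

For $p\ge1$, the completion $L^p_{\E}(\Omega)$ of $C_b(\Omega)$ is realized as the space of Borel functions $X$ such that $\E[|X-Z_j|^p]\to0$ for some sequence $Z_j\in C_b(\Omega)$ (see \cite{DHP}). By H\"older's inequality, $L^p_{\E}(\Omega)\subset L^1_{\E}(\Omega)$. The bounded Lipschitz functions on $\R^n$ are denoted by $C_{b,Lip}(\R^n)$.

\begin{definition}[\cite{Peng}]
A sequence $\{\xi_k\}\subset L^1_{\E}(\Omega)$ is i.i.d.\ under $\E$ if, for all $n\ge1$, $\varphi\in C_{b,Lip}(\R)$ and $\phi\in C_{b,Lip}(\R^{n+1})$, we have $\E[\varphi(\xi_n)]=\E[\varphi(\xi_1)]$ and
\[
\E[\phi(\xi_1,\dots,\xi_{n+1})]=\E[\psi(\xi_1,\dots,\xi_n)],\quad\mbox{where }\psi(y)=\E[\phi(y,\xi_{n+1})],\ y\in\R^n.
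\]
\end{definition}

We fix such a sequence and write $\xi=(\xi_1,\xi_2,\dots):\Omega\to\R^{\N}$. Two facts follow directly from the definition of $L^1_{\E}(\Omega)$.

\begin{itemize}
\item[(a)] \emph{If $\phi$ is Lipschitz on $\R^n$, then $P\mapsto E_P[\phi(\xi_1,\dots,\xi_n)]$ is continuous on $\Theta$.} Indeed, replacing each $\xi_i$ by its approximants in $C_b(\Omega)$ exhibits this map as a uniform limit of continuous maps.
\item[(b)] \emph{For all $n$ and all $P\in\Theta$, we have $\lm\le E_P[\xi_n]\le\um$.} Indeed, let $t_c(y)=\max\{-c,\min\{y,c\}\}$. Since $|\xi_n-t_c(\xi_n)|\le|\xi_n-Z|$ whenever $|Z|\le c$, we have $\E[|\xi_n-t_c(\xi_n)|]\to0$ as $c\to\infty$. Hence $\E[\pm t_c(\xi_n)]=\E[\pm t_c(\xi_1)]$ gives $\E[\pm\xi_n]=\E[\pm\xi_1]$.
\end{itemize}

The coordinate functions on $\R^{\N}$ are denoted by $x_1,x_2,\dots$, and their averages by $\bar x_n$. Let $\mathcal L$ be the algebra of all functions $\phi(x_1,\dots,x_n)$ with $n\in\N$ and $\phi\in C_{b,Lip}(\R^n)$. It contains the constants and generates the Borel $\sigma$-algebra of $\R^{\N}$. We call a probability $Q$ on $\R^{\N}$ \emph{dominated} if
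\begin{equation}\label{dominated}
E_Q[\phi]\le\E[\phi(\xi)]\quad\mbox{for all }\phi\in\mathcal L.
\end{equation}

\section{The strong law of large numbers}

\subsection{Product measures as mixtures}

\begin{lemma}\label{dom}
Suppose that each $\nu_n$, $n\in\N$, is the law of $\xi_1$ under some member of $\Theta$. Then $Q=\bigotimes_n\nu_n$ is dominated.
\end{lemma}

\begin{proof}
We prove (\ref{dominated}) by induction on the number of variables of $\phi$. For one variable it is clear. Let $\phi\in C_{b,Lip}(\R^{n+1})$. The function $\psi(y)=\E[\phi(y,\xi_{n+1})]$ belongs to $C_{b,Lip}(\R^n)$, and
\[
\psi(y)=\E[\phi(y,\xi_1)]\ge\int\phi(y,z)\,\nu_{n+1}(dz).
\]
Fubini's theorem, the induction hypothesis and independence give, in turn,
\begin{equation}\label{step}
E_Q[\phi]\le E_Q[\psi]\le\E[\psi(\xi_1,\dots,\xi_n)]=\E[\phi(\xi_1,\dots,\xi_{n+1})].
\end{equation}
\end{proof}

\begin{lemma}\label{mix}
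If $Q$ is dominated, there is a Borel probability $\lambda$ on $\Theta$ such that
\begin{equation}\label{mixture}
E_Q[f]=\int_\Theta E_P[f(\xi)]\,\lambda(dP)
\end{equation}
for every nonnegative Borel function $f$ on $\R^{\N}$. In particular, if $Q(A)=1$ for a Borel set $A$, then $P(\xi\in A)=1$ for $\lambda$-almost every $P$.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal L$ put $\hat\phi(P)=E_P[\phi(\xi)]$. By (a), $\hat\phi\in C(\Theta)$, and (\ref{dominated}) reads $E_Q[\phi]\le\max_\Theta\hat\phi$. Applied to $\pm\phi$, this shows that $E_Q[\phi]=0$ if $\hat\phi=0$. So $\hat\phi\mapsto E_Q[\phi]$ is a well-defined linear functional on a subspace of $C(\Theta)$, bounded above by the sublinear functional $g\mapsto\max_\Theta g$.

By the Hahn--Banach theorem it extends to a linear functional $L$ on $C(\Theta)$ with the same bound. Then $\min_\Theta g\le L(g)\le\max_\Theta g$, so $L$ is positive and $L(1)=1$. Since $\Theta$ is compact, the Riesz theorem represents $L$ by a Borel probability $\lambda$.

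This proves (\ref{mixture}) for $f\in\mathcal L$. The monotone class theorem extends the identity, together with the measurability of its integrand, to bounded Borel $f$, and monotone convergence extends it to all Borel $f\ge0$. For the last assertion, take $f=1_{A^c}$.
\end{proof}

\subsection{Convergence of the empirical averages}

For $\mu\in[\lm,\um]$, the sequence $\kappa_n=\kappa_n(\mu)$ of \cite{Song} is defined by
\begin{equation}\label{kappa}
\kappa_{n+1}=\begin{cases}\um&\mbox{if }\mu\ge\mu_n,\\ \lm&\mbox{if }\mu<\mu_n,\end{cases}\qquad n\ge0,
\end{equation}
where $\mu_0=(\lm+\um)/2$ and $\mu_n=(\kappa_1+\cdots+\kappa_n)/n$ for $n\ge1$.

By (a) and compactness, $E_P[\xi_1]$ attains its maximum $\um$ and its minimum $\lm$ on $\Theta$. Let $\nu^+$ and $\nu^-$ be the laws of $\xi_1$ under a maximizer and a minimizer. Set
\[
Q_\mu=\bigotimes_{n\ge1}\nu_n,\qquad\mbox{with }\nu_n=\nu^+\mbox{ if }\kappa_n=\um,\mbox{ and }\nu_n=\nu^-\mbox{ otherwise}.
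\]

\begin{lemma}\label{classical}
We have $E_{Q_\mu}[x_n]=\kappa_n$ for all $n$, and $\bar x_n\to\mu$, $Q_\mu$-a.s.
\end{lemma}

\begin{proof}
The means are correct by construction. Under $Q_\mu$, the sequence $\{x_k-\kappa_k\}$ splits, according to the value of $\kappa_k$, into two subsequences of classical i.i.d.\ integrable centred variables. Each contributes $o(n)$ to $\sum_{k\le n}(x_k-\kappa_k)$ almost surely, by Kolmogorov's law if it is infinite and trivially if it is finite. Thus $\bar x_n-\mu_n\to0$, $Q_\mu$-a.s.

Finally, $D_n=n(\mu_n-\mu)$ satisfies $D_{n+1}=D_n+(\kappa_{n+1}-\mu)$, and the product of the two terms on the right is nonpositive by (\ref{kappa}). By induction $|D_n|\le\um-\lm$, so $\mu_n\to\mu$.
\end{proof}

\begin{theorem}\label{main}
Let $\Theta$ be weakly compact and let $\{\xi_k\}\subset L^1_{\E}(\Omega)$ be i.i.d.\ under $\E$. For every $\mu\in[\lm,\um]$ there is $P_\mu\in\Theta$ such that
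\[
E_{P_\mu}[\xi_n]=\kappa_n(\mu)\ \mbox{ for all }n,\qquad\mbox{and}\qquad\lim_{n\to\infty}\bar\xi_n=\mu,\quad P_\mu\mbox{-a.s.}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{dom}, $Q_\mu$ is dominated. Let $\lambda$ be the probability given by Lemma \ref{mix}. By Lemma \ref{classical}, $P(\bar\xi_n\to\mu)=1$ for $\lambda$-almost every $P$.

Applying (\ref{mixture}) to the positive and negative parts of $x_n$, we also get
\[
\int_\Theta\big(E_P[\xi_n]-\kappa_n\big)\,\lambda(dP)=0.
\]
Since $\kappa_n$ is an endpoint of $[\lm,\um]$, the integrand does not change sign, by (b). It therefore vanishes $\lambda$-almost everywhere. Any $P$ outside these countably many $\lambda$-null sets serves as $P_\mu$.
\end{proof}

\section{On random limits}

Lemma \ref{mix} applies to any Borel event, so the limit need not be constant. The next result was proved in \cite{Song}, Corollary 4.2, for the canonical process on $\R^{\N}$ with a moment of order greater than one. On general spaces, Corollary 2.2(a) of \cite{Zhang} gives a probability dominated by $\E$ under which the convergence holds, and shows that the supremum over $\Theta$ of the probability of this event is one. Here the supremum is attained in $\Theta$.

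\begin{theorem}\label{random}
Under the assumptions of Theorem \ref{main}, let $d\in\N$ and let $\pi:\R^d\to[\lm,\um]$ be Borel. Then there is $P\in\Theta$ such that
\[
\lim_{n\to\infty}\bar\xi_n=\pi(\xi_1,\dots,\xi_d),\quad P\mbox{-a.s.}
\]
\end{theorem}

\begin{proof}
Each $\kappa_n(\mu)$ is a Borel function of $\mu$, so $\mu\mapsto Q_\mu$ is a probability kernel. Fix $P_0\in\Theta$ and define $Q$ as follows. The vector $(x_1,\dots,x_d)$ has the law of $(\xi_1,\dots,\xi_d)$ under $P_0$. Given this vector, $(x_{d+1},x_{d+2},\dots)$ has law $Q_{\pi(x_1,\dots,x_d)}$. By Lemma \ref{classical}, $\bar x_n\to\pi(x_1,\dots,x_d)$, $Q$-a.s.

Inequality (\ref{dominated}) is clear for functions of $x_1,\dots,x_d$. For $n\ge d$, the conditional law of $x_{n+1}$ given $x_1,\dots,x_n$ is always $\nu^+$ or $\nu^-$, so the induction step (\ref{step}) remains valid. Thus $Q$ is dominated, and Lemma \ref{mix} gives $P$.
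\end{proof}

\begin{remark}\rm
The further assertions of \cite{Song}, Theorem 4.1, can be read off from this construction. There $\Omega=\R^{\N}$, $\xi$ is the canonical process, and $\Theta$ is the compact convex set of all probabilities dominated by $\E$ on $C_b(\Omega)$. By (\ref{mixture}), $Q$ itself belongs to $\Theta$, and it agrees with $P_0$ on $\sigma(\xi_1,\dots,\xi_d)$.

Suppose also that the law of $(\xi_1,\dots,\xi_d)$ under $P_0$ is extreme among the laws of this vector under $\Theta$. Choquet's theorem (\cite{Phelps}, Section 3) says that each point of a metrizable compact convex set is the barycentre of a probability carried by the extreme points. So we may take $\lambda$ in (\ref{mixture}) to be carried by the extreme points of $\Theta$. An extreme point is the barycentre only of its own point mass (\cite{Phelps}, Proposition 1.4), so $\lambda$-almost every $P$ agrees with $P_0$ on $\sigma(\xi_1,\dots,\xi_d)$. Hence $P$ can be chosen extreme as well.
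\end{remark}

\section{An example}

Weak compactness cannot be dropped from Theorem \ref{main}; see \cite{Teran} and \cite{Song}, Example 5.2. The example below concerns the order of the argument. With a moment of order greater than one, every $P\in\Theta$ with the means $\kappa_n(\mu)$ satisfies (\ref{intro}) (\cite{Song}, Lemma 3.5). This is false in $L^1_{\E}(\Omega)$, so a proof of Theorem \ref{main} cannot select $P_\mu$ by its means alone. We adapt the textbook example of independent variables that obey the weak law but not the strong law.

\begin{example}\rm
For $j\ge3$, let $\rho_j$ put mass $1/(2j\log j)$ at each of $j$ and $-j$, and the remaining mass at $0$. Let $\xi$ be the canonical process on $\Omega=\mathbb Z^{\N}$. Consider the probabilities under which, for every $n$, the conditional law of $\xi_n$ given the past is some $\rho_j$, with $j$ depending on $n$ and on the past. Let $\Theta$ be their weak closure.

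We have $\E[|\xi_n|1_{\{|\xi_n|>c\}}]\le1/\log c$ for $c\ge3$. Hence $\Theta$ is tight, and so compact, and $\xi_n\in L^1_{\E}(\Omega)$. Optimizing the last index separately for each past gives, for bounded $\phi$,
\[
\E[\phi(\xi_1,\dots,\xi_{n+1})]=\E\Big[\sup_j\int\phi(\xi_1,\dots,\xi_n,z)\,\rho_j(dz)\Big],\qquad n\ge0.
\]
So $\{\xi_k\}$ is i.i.d.\ under $\E$, and $\lm=\um=0$ by symmetry.

The probability $P=\bigotimes_{n\ge1}\rho_{n+2}$ belongs to $\Theta$ and satisfies $E_P[\xi_n]=0=\kappa_n(0)$. However, $\sum_nP(|\xi_n|>n)=\infty$. By the second Borel--Cantelli lemma, $|\xi_n|>n$ infinitely often, so $\bar\xi_n$ has no finite limit, $P$-a.s.
\end{example}

\renewcommand{\refname}{\large References}
\begin{thebibliography}{99}

\bibitem{Chen} Chen, Z. (2016). Strong laws of large numbers for sub-linear expectations. \emph{Sci. China Math.} 59, 945--954.

\bibitem{DHP} Denis, L., Hu, M. and Peng, S. (2011). Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths. \emph{Potential Anal.} 34, 139--161.

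\bibitem{GL} Guo, X. and Li, X. (2021). On the laws of large numbers for pseudo-independent random variables under sublinear expectation. \emph{Statist. Probab. Lett.} 172, 109042.

\bibitem{HLL} Hu, M., Li, X. and Li, X. (2021). A note on the convergence rate of Peng's law of large numbers under sublinear expectations. arXiv:2107.02465.

\bibitem{Peng} Peng, S. (2019). \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer, Berlin.

\bibitem{Phelps} Phelps, R. R. (2001). \emph{Lectures on Choquet's Theorem}, 2nd ed. Lecture Notes in Math. 1757, Springer, Berlin.

\bibitem{Stein} Song, Y. (2019). Stein's method for law of large numbers under sublinear expectations. arXiv:1904.04674.

\bibitem{Song} Song, Y. (2022). A strong law of large numbers under sublinear expectations. arXiv:2207.04611.

\bibitem{Teran} Ter\'an, P. (2018). Sublinear expectations: on large sample behaviours, Monte Carlo method, and coherent upper previsions. In \emph{The Mathematics of the Uncertain}, Springer, Cham.

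\bibitem{Zhang} Zhang, L.-X. The limit points of the strong law of large numbers under sub-linear expectations. arXiv:2311.11100 (2023), revised version.

\end{thebibliography}

\end{document}
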